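\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={red},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fz}{\mathfrak z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
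\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}

\newenvironment{psmallmatrix}
  {\left(\begin{smallmatrix}}
  {\end{smallmatrix}\right)}

\begin{document}

\title[Freeness of some algebras of orthogonal modular forms]{A uniform proof of the freeness of some algebras of orthogonal modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F50, 11F55}


\keywords{Orthogonal modular forms, Jacobi forms, root systems, free algebras, formal Fourier--Jacobi expansions}

\begin{abstract}
Wang and Williams proved that the algebras of modular forms for 25 orthogonal groups attached to root systems are free. Their construction of the generators proceeds case by case and depends on computer calculations. We give a proof that treats all these groups at once and uses neither lifts nor a computer. We show that every finite symmetric sequence of Weyl invariant weak Jacobi forms of positive weight can be continued by one more term, and that the resulting series converge when the root lattice has covering radius at most $\sqrt2$.
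\end{abstract}

\maketitle

\section{Introduction}

Few algebras of modular forms in several variables are polynomial rings. The classical example is Igusa's algebra of Siegel modular forms of genus 2 and even weight \cite{Igu62}, which belongs to an orthogonal group of signature $(2,3)$. Wang and Williams \cite{WW20} placed this example, and many later ones, in a family of 25 free algebras indexed by root systems. In their proof it is easy to bound the algebra from above. The difficulty is to show that all the expected generators exist. In this paper we obtain the generators from a single recursion, which is the same for every root system.

\subsection{Orthogonal modular forms}\label{subsec:omf}
Let $L$ be an even positive definite lattice of rank $r\geq1$, with bilinear form $\latt{\cdot,\cdot}$ and dual lattice $L^\vee$. We write $x^2=\latt{x,x}$. Put $M=\mathrm{II}_{2,2}\oplus L(-1)$. We realize the even unimodular lattice $\mathrm{II}_{2,2}$ as the integral $2\times2$ matrices, so that $(X,\ell)\in M$ has norm $2\det X-\ell^2$. To a point of the tube domain
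$$
\cH(L)=\{Z=(\tau,\fz,\omega)\in\HH\times(L\otimes\CC)\times\HH:\ 2\im\tau\im\omega>(\im\fz)^2\}
$$
we attach the isotropic vector
$$
\cZ(Z)=\left(\begin{pmatrix}\tau&\tau\omega-\fz^2/2\\1&\omega\end{pmatrix},\ \fz\right)\in M\otimes\CC.
$$
The nonzero multiples of these vectors form the affine cone $\cA(M)$ over a symmetric domain of type IV. Let $\Orth^+(M)$ be the group of isometries of $M$ that preserve $\cA(M)$, and let $\widetilde{\Orth}^+(M)$ be the subgroup that acts trivially on $M^\vee/M$.

\begin{definition}
For $k\in\NN=\{0,1,2,\dots\}$ and $\Gamma<\Orth^+(M)$ of finite index, $M_k(\Gamma)$ is the space of $\Gamma$-invariant holomorphic functions on $\cA(M)$ that are homogeneous of degree $-k$. The algebra of modular forms is $M_*(\Gamma)=\bigoplus_{k\geq0}M_k(\Gamma)$.
\end{definition}

We regard a homogeneous function $F$ on $\cA(M)$ as the function $F(\cZ(Z))$ on $\cH(L)$, and we put $q=e^{2\pi i\tau}$, $\zeta^\ell=e^{2\pi i\latt{\ell,\fz}}$ and $\xi=e^{2\pi i\omega}$.

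\subsection{Main results}
Let $R\neq E_8$ be an irreducible root system of rank $r$, with Weyl group $W(R)$ and root lattice $L_R$. The bilinear form is scaled so that the short roots have norm 2, which makes $L_R$ even. By a theorem of Wirthm\"uller \cite{Wir92}, the $W(R)$-invariant weak Jacobi forms are the polynomials in $E_4$, $E_6$ and $r+1$ forms $\phi_0,\dots,\phi_r$. The weight $-k_j$ and index $m_j$ of $\phi_j$ are recalled in Table \ref{tab:jacobi}. We give a new proof of the following result.

\begin{theorem}[{\cite{WW20}}]\label{th:main}
Let $R$ be one of the $25$ root systems
$$
A_r\ (1\leq r\leq7),\quad B_r\ (2\leq r\leq4),\quad C_r\ (3\leq r\leq8),\quad D_r\ (4\leq r\leq8),\quad G_2,\ F_4,\ E_6,\ E_7,
$$
and put $\Gamma_R=\latt{\widetilde{\Orth}^+(\mathrm{II}_{2,2}\oplus L_R(-1)),\,W(R)}$. Then $M_*(\Gamma_R)$ is a polynomial algebra on $r+3$ generators, whose weights are $4$, $6$ and $12m_j-k_j$ for $0\leq j\leq r$.
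\end{theorem}

The idea is as follows. A modular form for $\Gamma_R$ is a series $\sum\psi_m\xi^m$ of Jacobi forms which is symmetric in $q$ and $\xi$. Suppose that we try to build one term by term. Once $\psi_0,\dots,\psi_{N-1}$ are chosen, the symmetry prescribes $\psi_N$ modulo $q^N$. We prove two statements.
\begin{itemize}
\item[(a)] In positive weight, a weak Jacobi form $\psi_N$ with the prescribed terms always exists (Theorem \ref{th:extension}). Wirthm\"uller's theorem allows us to check the elliptic and the modular transformation law separately. The first check is a chain of four equalities between Fourier coefficients. The second uses only that the rows and columns of a symmetric matrix span the same space.
\item[(b)] For the root systems of Theorem \ref{th:main}, every symmetric series converges to a modular form (Propositions \ref{prop:convergence} and \ref{prop:group}). The list of root systems enters through the covering radii and deep holes of the root lattices.
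\end{itemize}
Starting the recursion from $E_4$, $E_6$ and $\Delta^{m_j}\phi_j\xi^{m_j}$ produces the generators. Statement (b) is the modularity of formal Fourier--Jacobi expansions. It is a corollary of the structure theorem in \cite{WW20}, whereas here it is proved directly.

We compare this with the known proofs. In \cite{WW20} the generators with $m_j=1$ are additive lifts. Those with $m_j>1$ are obtained for $C_8$, $E_6$ and $E_7$ by computing restrictions of Eisenstein series to paramodular groups of levels 24 and 12 and testing their monomials for linear independence. The other cases follow by pullback and from identities between Jacobi forms. Wang's Jacobian criterion \cite{Wan21a} requires candidates for the generators and a form that vanishes exactly on the mirrors of the group. In \cite{WW21} that method is extended to a larger family containing the simply laced cases, by means of singular theta lifts and Looijenga compactifications. The lattices $D_r$ can also be treated with period maps of K3 surfaces \cite{Vin10,Vin18}, and K3 models for the generators in types $A$ and $D$ are given in \cite{CMW26}. We need none of these tools. Apart from textbook facts, our only input is Wirthm\"uller's theorem, on which \cite{WW20} also rests.

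To our knowledge (a) is new. Several other ingredients are borrowed. The passage from leading Fourier--Jacobi coefficients to generators in \S\ref{sec:generators} is the argument of Aoki \cite{Aok00}, as generalized in \cite{WW20}. Finite symmetric sequences of Jacobi forms were used by Ibukiyama, Poor and Yuen \cite{IPY13} to bound spaces of paramodular forms. Our treatment of Taylor coefficients follows \cite[\S3]{EZ85}; see \cite{Wil19} for its use on orthogonal groups. Convergence of formal Fourier--Jacobi expansions is known in many settings \cite{BR15,AIP24,Pol24,Pol26}. Our proof of it follows Pollack's idea of bounding a Jacobi form by its first Fourier coefficients and then applying the symmetry. His theorem for orthogonal groups \cite{Pol26} takes expansions at all cusps as input. We have only one expansion, so we give a direct argument.

In \S\ref{sec:jacobi} we recall Wirthm\"uller's theorem and use it to separate the two transformation laws. Statement (a) is proved in \S\ref{sec:extension}. In \S\ref{sec:generators} we deduce that the formal expansions form a free algebra. In \S\ref{sec:free} we prove (b) and hence Theorem \ref{th:main}.

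\section{Weyl invariant Jacobi forms}\label{sec:jacobi}

Until the end of \S\ref{sec:generators}, $R$ is any irreducible root system other than $E_8$. We abbreviate $L=L_R$, $W=W(R)$ and $\cM_k=M_k(\SL_2(\ZZ))$. As usual, $E_4$, $E_6$ are the normalized Eisenstein series and $\Delta=q-24q^2+\cdots\in\cM_{12}$.

\begin{definition}
A \emph{$W$-invariant weak Jacobi form} of weight $k\in\ZZ$ and index $m\in\NN$ is a holomorphic function $\psi=\sum_{n\in\ZZ,\,\ell\in L^\vee}f(n,\ell)q^n\zeta^\ell$ on $\HH\times(L\otimes\CC)$, with $f(n,\ell)=0$ for $n<0$, such that
\begin{align}
&f(n,\ell)=f(n,w\ell)=f\bigl(n+\latt{\ell,x}+mx^2/2,\ \ell+mx\bigr),&& w\in W,\ x\in L,\label{eq:E}\\
&\psi\left(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\right)=(c\tau+d)^k\exp\left(\frac{\pi imc\,\fz^2}{c\tau+d}\right)\psi(\tau,\fz),&&\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\ZZ).\label{eq:M}
\end{align}
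We write $J_{k,m}$ for the space of these forms. In particular $J_{k,0}=\cM_k$.
\end{definition}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\theta=\sum_{j=1}^rm_j\alpha_j$ the highest short root, so $\theta^2=2$. Let $k_1,\dots,k_r$ be the degrees of the generators of the polynomial ring $\CC[\fz]^W$, matched with the $m_j$ as in Table \ref{tab:jacobi}. Put $(k_0,m_0)=(0,1)$.

\begin{theorem}[{\cite[Theorem 3.6]{Wir92}; see also \cite{Wan21b}}]\label{th:Wir}
The ring $\bigoplus_{k,m}J_{k,m}$ is a polynomial algebra over $\CC[E_4,E_6]$ on $r+1$ forms $\phi_j\in J_{-k_j,m_j}$, $0\leq j\leq r$.
\end{theorem}

\begin{table}[ht]
\caption{The data in Wirthm\"uller's theorem}\label{tab:jacobi}
\renewcommand\arraystretch{1.2}
\[
\begin{array}{|c|c|l|}
\hline
R&L_R&(k_j,m_j)\\ \hline
A_r&A_r&(0,1);\ (s,1)\text{ for }2\leq s\leq r+1\\
B_r&rA_1&(2s,1)\text{ for }0\leq s\leq r\\
C_r&D_r&(0,1),(2,1),(4,1);\ (2s,2)\text{ for }3\leq s\leq r\\
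D_r&D_r&(0,1),(2,1),(4,1),(r,1);\ (2s,2)\text{ for }3\leq s\leq r-1\\
G_2&A_2&(0,1),(2,1),(6,2)\\
F_4&D_4&(0,1),(2,1),(6,2),(8,2),(12,3)\\
E_6&E_6&(0,1),(2,1),(5,1),(6,2),(8,2),(9,2),(12,3)\\
E_7&E_7&(0,1),(2,1),(6,2),(8,2),(10,2),(12,3),(14,3),(18,4)\\ \hline
\end{array}
\]
\end{table}

We study \eqref{eq:E} and \eqref{eq:M} separately in the ring $\cP=\CC[[q,\fz]]^W$. The word \emph{degree} will refer to the degree in $\fz$. A series $\sum_{n\geq0}\sum_\ell f(n,\ell)q^n\zeta^\ell$ with finitely many terms for each $n$ is identified with its Taylor expansion at $\fz=0$.

\begin{definition}
An element of $\cP$ is \emph{elliptic} of index $m\geq1$ if it is such a series and its coefficients, extended by zero to $n<0$, satisfy \eqref{eq:E}. An element of $\cP$ is \emph{modular} of weight $k$ and index $m$ if its Taylor coefficients in $\fz$ converge for $|q|<1$ and \eqref{eq:M} holds as an identity of power series in $\fz$.
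\end{definition}

The description of the elliptic series is classical (cf.\ \cite{Loo76}). The alcove
$$
\fA=\{x\in L\otimes\RR:\ \latt{x,\alpha_j}\geq0\text{ for all }j,\ \latt{x,\theta}\leq1\}
$$
contains exactly one point of each orbit of $W\ltimes L$ \cite[Ch.~VI, \S2]{Bou68}. Call $(n,\ell)\in\ZZ\times L^\vee$ \emph{reduced} if $\ell\in m\fA$. The substitutions in \eqref{eq:E} preserve $2nm-\ell^2$, so each of their orbits contains exactly one reduced pair. It is reached by applying elements of $W$ and the move
\begin{equation}\label{eq:move}
(n,\ell)\longmapsto(n+m-\latt{\ell,\theta},\ \ell-m\theta)\qquad\text{when }\latt{\ell,\theta}>m.
\end{equation}
Indeed, the move applies whenever $\ell$ is dominant and not in $m\fA$, and it lowers both $n$ and $\ell^2$. It follows that the coefficients of an elliptic series at the reduced pairs with $n\geq0$ can be prescribed freely and determine the series. Thus the elliptic series of index $m$ form a free $\CC[[q]]$-module $\Theta_m$ of rank $\#(L^\vee\cap m\fA)$. For each $\ell\in L^\vee\cap m\fA$, the $W$-orbit sum of $\zeta^\ell$ is the $q^0$-term of an element of $\Theta_m$.

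For $b=(b_1,\dots,b_r)\in\NN^r$ put
$$
\delta(b)=\sum_{j=1}^rb_jk_j,\qquad\mu(b)=\sum_{j=1}^rb_jm_j,\qquad\phi_{b,m}=\phi_0^{m-\mu(b)}\phi_1^{b_1}\cdots\phi_r^{b_r}.
$$
The $\phi_{b,m}$ with $\mu(b)\leq m$ are the monomials of index $m$ in $\phi_0,\dots,\phi_r$. Their number is the rank of $\Theta_m$, because the coordinates $b_j=\latt{\ell,\alpha_j}$ identify $L^\vee\cap m\fA$ with $\{b\in\NN^r:\mu(b)\leq m\}$.

\begin{lemma}\label{lem:basis}
Let $m\geq1$. The form $\phi_0$ is a unit of $\cP$, and every $\psi\in\cP$ has a unique expansion $\psi=\sum_{b\in\NN^r}h_b\phi_{b,m}$ with $h_b\in\CC[[q]]$.
\begin{enumerate}
\item If $\psi$ is elliptic of index $m$, then $h_b=0$ whenever $\mu(b)>m$.
\item If $\psi$ is modular of weight $k$ and index $m$, then $h_b\in\cM_{k+\delta(b)}$ for all $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the monomials of index $m$ form a basis of $\Theta_m$. By the count above and Nakayama's lemma, it suffices that their $q^0$-terms are linearly independent. Suppose that $\sum_{\mu(b)\leq m}c_b\phi_{b,m}=O(q)$ with $c_b\in\CC$. Since $\phi_{b,m}(\tau,-\fz)=(-1)^{\delta(b)}\phi_{b,m}(\tau,\fz)$, we may assume that all $\delta(b)$ in the sum have the same parity. Choose a large $k$ of that parity and forms $g_b\in\cM_{k+\delta(b)}$ with constant term 1. Then $\Delta^{-1}\sum c_bg_b\phi_{b,m}\in J_{k-12,m}$. By Theorem \ref{th:Wir}, $\Delta$ divides each $c_bg_b$, so $c_b=0$.

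Next we recover the known fact that the $\phi_j$ begin with basic invariants of $W$. Equation \eqref{eq:M} shows the following.
\begin{itemize}
\item[$(*)$] If a modular series of weight $k$ has no terms of degree less than $\delta$, then its part of degree $\delta$ lies in $\cM_{k+\delta}\otimes\CC[\fz]^W_\delta$.
\end{itemize}
Hence $\phi_j=p_j+(\text{terms of degree}>k_j)$, where $p_j\in\CC[\fz]^W_{k_j}$ does not depend on $\tau$. Fix $\delta$, and let $Q$ be the quotient of $\CC[[\fz]]^W$ by the terms of degree greater than $\delta$. The functions $\zeta^\ell-1$, for $\ell$ in a basis of $L^\vee$, are local coordinates at $\fz=0$. So the orbit sums of the $\zeta^\ell$ with $\ell$ dominant span $Q$, and for large $m'$ the $q^0$-terms of $\Theta_{m'}$ span $Q$. By the first paragraph, the $q^0$-terms of the $\phi_{b,m'}$ with $\delta(b)\leq\delta$ span $Q$. Their number is $\dim Q$, so they are independent in $Q$. Those with $\delta(b)=\delta$ have the images $p_0^{m'-\mu(b)}p_1^{b_1}\cdots p_r^{b_r}$. Therefore the constant $p_0$ is nonzero, and the products $p_1^{b_1}\cdots p_r^{b_r}$ form a basis of $\CC[\fz]^W$.

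Thus $\phi_0$ is a unit. For every $b\in\NN^r$ the series $\phi_{b,m}$ is modular of weight $-\delta(b)$ and index $m$, and its part of lowest degree is a nonzero constant times $p_1^{b_1}\cdots p_r^{b_r}$. The $h_b$ are therefore determined uniquely by subtracting terms from $\psi$ in order of increasing degree. Applying $(*)$ at each step gives (2), and the first paragraph gives (1).
\end{proof}

\begin{corollary}\label{cor:glue}
Suppose that $\psi\in\cP$ is congruent modulo $q^N$ to an elliptic series of index $m$, and also to a modular series of weight $k$ and index $m$. Then it is congruent modulo $q^N$ to an element of $J_{k,m}$.
\end{corollary}

\begin{proof}
Let $\sum h'_b\phi_{b,m}$ be the elliptic series and $\sum h_b\phi_{b,m}$ the modular one. Their difference lies in $q^N\cP$, so $h_b\equiv h'_b\pmod{q^N}$ by uniqueness. The required form is $\sum_{\mu(b)\leq m}h_b\phi_{b,m}$.
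\end{proof}

\section{The extension of truncated Fourier--Jacobi expansions}\label{sec:extension}

Consider a finite or infinite sequence $\psi_0,\psi_1,\dots$ of forms
$$
\psi_m=\sum_{n,\ell}f(n,\ell,m)q^n\zeta^\ell\in J_{k,m}.
$$
We call it \emph{symmetric} if $f(n,\ell,m)=f(m,\ell,n)$ whenever $\psi_m$ and $\psi_n$ both belong to the sequence. To extend such sequences we need two lemmas on elliptic modular forms.

Fix $k>0$. For $t\in\NN$, let $K_t$ be the linear operator on $\CC[[\fz]]^W$ that acts on each homogeneous part $P$, of degree $\delta$, by
$$
K_tP=\sum_{\nu\geq0}\frac{(-2\pi^2t\,\fz^2)^\nu}{\nu!\,(k+\delta)_\nu}\,P,\qquad(w)_\nu=w(w+1)\cdots(w+\nu-1).
$$
It is invertible, since $K_t-1$ raises degrees. The point of the first lemma is that $n$ and $m$ enter the operator only through their product.

\begin{lemma}\label{lem:CK}
A series $\sum_na_n(\fz)q^n\in\cP$ is modular of weight $k$ and index $m\in\NN$ if and only if, for every $\delta$, the part of degree $\delta$ of $\sum_n(K_{nm}^{-1}a_n)q^n$ lies in $\cM_{k+\delta}\otimes\CC[\fz]^W_\delta$.
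\end{lemma}

\begin{proof}
For $h=\sum h(n)q^n\in\cM_w$ with $w>0$, the Cohen--Kuznetsov series
$$
\widetilde h(\tau,X)=\sum_{\nu\geq0}\frac{X^\nu}{\nu!\,(w)_\nu}\frac{d^\nu h}{d\tau^\nu}
\quad\text{satisfies}\quad
\widetilde h\left(\frac{a\tau+b}{c\tau+d},\frac{X}{(c\tau+d)^2}\right)=(c\tau+d)^we^{cX/(c\tau+d)}\,\widetilde h(\tau,X);
$$
see \cite[\S3]{EZ85} or \cite[\S5.2]{Zag08}. For $P\in\CC[\fz]^W_\delta$ and $w=k+\delta$, it follows that
$$
\widetilde h(\tau,\pi im\,\fz^2)\,P=\sum_nh(n)(K_{nm}P)\,q^n
$$
is modular of weight $k$ and index $m$. This proves sufficiency. Conversely, this series begins with $hP$. So by $(*)$ and successive subtraction, every modular series is a sum of series of this kind.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $h_m=\sum_nu(n,m)q^n\in\cM_w$ for $0\leq m<N$, and suppose that $u(n,m)=u(m,n)$ for $n,m<N$. Then some $h\in\cM_w$ satisfies $h\equiv\sum_{n<N}u(N,n)q^n\pmod{q^N}$.
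\end{lemma}

\begin{proof}
The first $s=\dim\cM_w$ Fourier coefficients are linear coordinates on $\cM_w$. This settles the case $s\geq N$. If $s<N$, there are constants $\lambda_i$ such that $g(N)=\sum_{i<s}\lambda_i\,g(i)$ for every $\sum g(n)q^n\in\cM_w$. Take $h=\sum_{i<s}\lambda_ih_i$. For $n<N$, its $q^n$-coefficient is
\[
\sum_{i<s}\lambda_i\,u(n,i)=\sum_{i<s}\lambda_i\,u(i,n)=u(N,n).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:extension}
Let $k>0$ and $N\geq1$. Every symmetric sequence $\psi_0,\dots,\psi_{N-1}$ of weight $k$ extends to a symmetric sequence $\psi_0,\dots,\psi_N$.
\end{theorem}

\begin{proof}
Write $\psi_m=\sum_na_{n,m}(\fz)q^n$. We need an element of $J_{k,N}$ that is congruent modulo $q^N$ to
$$
\psi=\sum_{n=0}^{N-1}a_{N,n}q^n=\sum_{n=0}^{N-1}\sum_\ell f(N,\ell,n)q^n\zeta^\ell.
$$
We verify the two hypotheses of Corollary \ref{cor:glue}.

\emph{The elliptic condition.} Put $f(N,\ell,n)=0$ for $n<0$. The function $(n,\ell)\mapsto f(N,\ell,n)$, defined for $n<N$, is $W$-invariant. We claim that it is also invariant under the move \eqref{eq:move} of index $N$. This means that
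$$
f(N,\ell,n)=f(N,\ell-N\theta,n')\qquad\text{if}\quad n':=n+N-\latt{\ell,\theta}<n<N.
$$
If $n<0$, both sides vanish. If $n'\geq0$, then
\begin{align*}
f(N,\ell,n)&=f(n',\ell-n\theta,n)&&\text{by \eqref{eq:E} for $\psi_n$, with $x=-\theta$,}\\
&=f(n,\ell-n\theta,n')&&\text{by symmetry,}\\
&=f(N,\ell+(n'-n)\theta,n')&&\text{by \eqref{eq:E} for $\psi_{n'}$, with $x=\theta$,}\\
&=f(N,\ell-N\theta,n')&&\text{by reflection in $\theta$.}
\end{align*}
If $n'<0\leq n$, the first line still holds and shows that both sides vanish. This proves the claim. Now take the elliptic series of index $N$ that has the same coefficients as $\psi$ at the reduced pairs. Reduction never increases $n$, so by the claim this series is congruent to $\psi$ modulo $q^N$.

\emph{The modular condition.} For $m<N$ put $u_{n,m}=K_{nm}^{-1}a_{n,m}$. Then $u_{n,m}=u_{m,n}$ for $n,m<N$. Choose a homogeneous basis of $\CC[\fz]^W$. By Lemma \ref{lem:CK}, the coefficient in $\sum_nu_{n,m}q^n$ of a basis element of degree $\delta$ lies in $\cM_{k+\delta}$. Apply Lemma \ref{lem:matrix} for each basis element. This gives a series $\sum_nv_nq^n\in\cP$ whose part of degree $\delta$ lies in $\cM_{k+\delta}\otimes\CC[\fz]^W_\delta$ for all $\delta$, and which has $v_n=u_{N,n}$ for $n<N$. By Lemma \ref{lem:CK} again, $\sum_n(K_{nN}v_n)q^n$ is modular of weight $k$ and index $N$. For $n<N$, its $q^n$-coefficient is $K_{nN}K_{Nn}^{-1}a_{N,n}=a_{N,n}$.
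\end{proof}

The chain of four equalities is a braid relation in the Weyl group of the twice extended Dynkin diagram. For $R=A_1$, the connection between this group and Siegel modular forms goes back to Feingold and Frenkel \cite{FF83}.

\section{The generators of the algebra of formal expansions}\label{sec:generators}

A \emph{formal Fourier--Jacobi expansion} of weight $k\in\NN$ is a series $\sum_{m\geq0}\psi_m\xi^m$ whose coefficients $\psi_m\in J_{k,m}$ form a symmetric sequence. We allow the $\psi_m$ to be weak. These series form a space $FM_k$, and $FM_*=\bigoplus_kFM_k$ is a graded algebra.

\begin{proposition}\label{prop:formal}
Suppose that $12m_j>k_j$ for all $j$. Then there are formal expansions
$$
\widetilde E_4=E_4+O(\xi),\qquad\widetilde E_6=E_6+O(\xi),\qquad\Phi_j=\Delta^{m_j}\phi_j\,\xi^{m_j}+O(\xi^{m_j+1})\quad(0\leq j\leq r)
$$
of weights $4$, $6$ and $12m_j-k_j$. Any such expansions generate $FM_*$ freely.
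\end{proposition}

\begin{proof}
The sequences $(E_4)$, $(E_6)$ and $(0,\dots,0,\Delta^{m_j}\phi_j)$ are symmetric and have positive weight. Repeated application of Theorem \ref{th:extension} gives the existence.

Let $FM_k^{(m)}\subset FM_k$ be defined by $\psi_0=\dots=\psi_{m-1}=0$. On this subspace the symmetry forces $\psi_m=O(q^m)$. So we have a linear map
$$
FM_k^{(m)}\longrightarrow J_{k-12m,m},\qquad\sum_n\psi_n\xi^n\longmapsto\psi_m/\Delta^m,
$$
with kernel $FM_k^{(m+1)}$. It sends the monomials $\widetilde E_4^a\widetilde E_6^b\prod\Phi_j^{c_j}$ of weight $k$ with $\sum c_jm_j=m$ to the monomials $E_4^aE_6^b\prod\phi_j^{c_j}$, which form a basis of the target by Theorem \ref{th:Wir}. There are only finitely many monomials of weight $k$. Hence the target vanishes for all large $m$, and then $FM_k^{(m)}=\bigcap_nFM_k^{(n)}=0$. It follows that the monomials of weight $k$ form a basis of $FM_k$.
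\end{proof}

\section{Free algebras attached to root systems}\label{sec:free}

From now on $R$ is one of the root systems in Theorem \ref{th:main}. Table \ref{tab:jacobi} shows that $k_j\leq8m_j$, so Proposition \ref{prop:formal} applies. It remains to identify $FM_*$ with $M_*(\Gamma_R)$.

\subsection{Covering radii}
For $x\in L\otimes\RR$ put $\rho(x)=\min_{v\in L}(x-v)^2$.

\begin{lemma}\label{lem:cover}
We have $\rho(x)\leq2$ for all $x$, and $\rho(x)=2$ implies $x\in L^\vee$. Moreover, there is a constant $0<\kappa<1$ such that $\min\{\rho(x),\rho(y),\rho(x-y)\}\leq2\kappa^2$ for all $x,y$.
\end{lemma}

\begin{proof}
The maximum of $\rho$ and the points where it is attained, the deep holes, are given in \cite[Ch.~4, \S\S5--8]{CS99}. Recall that $D_3=A_3$. The maxima are as follows.
$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|ccccc}
L&A_r&rA_1&D_r\ (r\geq4)&E_6&E_7\\ \hline
\max\rho&\lfloor(r+1)^2/4\rfloor/(r+1)&r/2&r/4&4/3&3/2
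\end{array}
$$
In our range these numbers are at most 2, with equality only for $A_7$, $4A_1$ and $D_8$. The deep holes of $A_7$ and of $4A_1$ form a single class of $L^\vee/L$. Those of $D_8$ form the two spinor classes, whose difference is the vector class. So $\rho(x)$, $\rho(y)$ and $\rho(x-y)$ are never all equal to 2. The constant $\kappa$ exists because $(L\otimes\RR)/L$ is compact.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:convergence}
Every $F=\sum\psi_m\xi^m\in FM_k$ converges locally uniformly on $\cH(L)$.
\end{proposition}

\begin{proof}
We first show that $f(n,\ell,m)\neq0$ implies $\ell^2\leq2nm$. Otherwise take a counterexample with $m$ minimal. Then $m>0$, because $\psi_0$ does not depend on $\fz$. By \eqref{eq:E} and Lemma \ref{lem:cover} we may assume that $\ell^2\leq2m^2$. Then $n<m$, and $f(m,\ell,n)\neq0$ contradicts the minimality.

For $x,y\in L\otimes\RR$ define
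$$
g_m(\tau;x,y)=e^{\pi imx^2\tau}\psi_m(\tau,x\tau+y)=\sum_{n,\ell}f(n,\ell,m)\,e^{2\pi i\latt{\ell,y}}e^{2\pi it\tau}.
$$
In every nonzero term the exponent satisfies
\begin{equation}\label{eq:t}
t=n+\latt{\ell,x}+mx^2/2\geq\left(\sqrt n-\sqrt{mx^2/2}\right)^2.
\end{equation}
By \eqref{eq:E}, $|g_m|$ is $L$-periodic in $x$ and $y$. By \eqref{eq:M}, for $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\ZZ)$ we have
\begin{equation}\label{eq:g}
|g_m(\tau;x,y)|=|c\tau+d|^{-k}\,|g_m(\gamma\tau;\,dx-cy,\,ay-bx)|.
\end{equation}
Let $\beta_m$ be the supremum of $|g_m|$ over all $x,y$ and $\im\tau\geq1/2$. It is finite, since $t\geq0$ and the series converges absolutely at $\tau=i/2$, locally uniformly in $x$. Any $\tau$ has $\im\gamma\tau\geq1/2$ for some $\gamma$, and $|c\tau+d|\geq\min(1,\im\tau)$. Hence
\begin{equation}\label{eq:sup}
|g_m(\tau;x,y)|\leq\min(1,\im\tau)^{-k}\beta_m\qquad\text{for all }\tau\in\HH.
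\end{equation}
Taking Fourier coefficients at $x=0$ and $\im\tau=1/(n+1)$ gives
\begin{equation}\label{eq:coeff}
|f(n,\ell,m)|\leq e^{2\pi}(n+1)^k\beta_m.
\end{equation}

We now bound $\beta_m$ in terms of earlier $\beta_n$. By the maximum principle for bounded holomorphic functions on a half-plane, and by \eqref{eq:g} for translations, $\beta_m$ is already the supremum over $\im\tau=1/2$, $|\re\tau|\leq1/2$ and all $x,y$. Given such a point, Lemma \ref{lem:cover} provides $\gamma$ with $(c,d)\in\{(0,1),(1,0),(1,1)\}$ and $\rho(dx-cy)\leq2\kappa^2$. Here $1/4\leq|c\tau+d|^2\leq5/2$, so $\im\gamma\tau\geq1/5>1/(2\pi)$. From \eqref{eq:g} and the periodicity we obtain
$$
\beta_m\leq2^k\sup_{x^2\leq2\kappa^2}\ \sum_{n,\ell}|f(n,\ell,m)|\,e^{-t}.
$$
Let $m\geq1$ and split this sum at $n=\kappa m$. There are $O(m^{r+1})$ nonzero terms with $n\leq\kappa m$. For these, symmetry and \eqref{eq:coeff} give $|f(n,\ell,m)|=|f(m,\ell,n)|\leq e^{2\pi}(m+1)^k\beta_n$. For each $n>\kappa m$ there are $O(n^r)$ nonzero terms. In these $mx^2/2<\kappa n$, so \eqref{eq:t} gives $t\geq\varepsilon n$ with $\varepsilon=(1-\sqrt\kappa)^2$. Using \eqref{eq:coeff} once more, we find
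$$
\beta_m\leq Cm^{k+r+1}\max_{n\leq\kappa m}\beta_n+C\beta_m\sum_{n>\kappa m}n^{k+r}e^{-\varepsilon n},
$$
with $C$ independent of $m$. For large $m$ the last term is at most $\beta_m/2$, and so
$$
\beta_m\leq2Cm^{k+r+1}\max_{n\leq\kappa m}\beta_n.
$$
Iterating $O(\log m)$ times yields $\beta_m\leq\exp(O(\log^2m))$. Finally, \eqref{eq:sup} can be written as
$$
|\psi_m(\tau,\fz)\xi^m|\leq\min(1,\im\tau)^{-k}\beta_m\exp\left(-\pi m\,\frac{2\im\tau\im\omega-(\im\fz)^2}{\im\tau}\right).
$$
The right-hand side decays exponentially in $m$, locally uniformly on $\cH(L)$.
\end{proof}

\subsection{Modularity}
Let $\Lambda\subset M$ be the sublattice of vectors $(a,\ell,b):=(\operatorname{diag}(a,b),\ell)$. Its orthogonal complement is the hyperbolic plane spanned by $e=\begin{psmallmatrix}0&-1\\0&0\end{psmallmatrix}$ and $e'=\begin{psmallmatrix}0&0\\1&0\end{psmallmatrix}$. Viewing $Z$ as an element of $\Lambda\otimes\CC$, we have $\cZ(Z)=e'+Z-\frac12(Z,Z)e$. Let $G$ be the group generated by the following standard elements of $\widetilde{\Orth}^+(M)$:
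\begin{enumerate}
\item left multiplication by $\SL_2(\ZZ)$ on $\mathrm{II}_{2,2}$, under which
$$
\cZ(Z)\longmapsto(c\tau+d)\,\cZ\left(\frac{a\tau+b}{c\tau+d},\ \frac{\fz}{c\tau+d},\ \omega-\frac{c\,\fz^2}{2(c\tau+d)}\right);
$$
\item the translations $\cZ(Z)\mapsto\cZ(Z+u)$ for $u\in\Lambda$, which fix $e$;
\item the isometries $T_x(a,\ell,b)=(a,\ \ell+ax,\ b+\latt{\ell,x}+ax^2/2)$ of $\Lambda$, for $x\in L$;
\item the isometry $V(a,\ell,b)=(b,\ell,a)$ of $\Lambda$.
\end{enumerate}
The elements in (3) and (4) fix $e$ and $e'$. For a convergent series $\sum\psi_m\xi^m$ of weight $k$, invariance under $W$ and (1)--(3) amounts to the Jacobi transformation laws for the $\psi_m$. Invariance under $V$ is the symmetry. The next statement is of a familiar type, going back to Eichler, and Lemma \ref{lem:cover} gives a quick proof of it.

\begin{proposition}\label{prop:group}
The group $\Gamma_R$ is generated by $G$ and $W$.
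\end{proposition}

\begin{proof}
Call $u\in M$ \emph{admissible} if $(u,u)=0$ and $(u,M)=\ZZ$. We claim that $V$ and the $T_x$ move any admissible $u=(a,\ell,b)\in\Lambda$ with $a,b\geq0$ to $(0,0,1)$. They preserve these conditions, so we may choose $u$ in its orbit with $a$ minimal. Suppose that $a>0$. After applying some $T_x$ we have $b=\ell^2/(2a)=a\rho(\ell/a)/2\leq a$. Since $V$ exchanges $a$ and $b$, minimality gives $b=a$ and $\rho(\ell/a)=2$. By Lemma \ref{lem:cover}, $u/a\in M^\vee$, so $a=1$. But then $\rho(\ell/a)=0$, a contradiction. Thus $a=0$, which forces $u=(0,0,1)$.

Conjugation by $V$ turns left multiplications into right multiplications. By the elementary divisor theorem, $G$ therefore moves every admissible vector to some $(a,\ell,b)\in\Lambda$. Here $2ab=\ell^2\geq0$, so after multiplying by $-1\in\SL_2(\ZZ)$ if necessary we have $a,b\geq0$. Hence $G$ is transitive on admissible vectors.

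Now let $g\in\widetilde{\Orth}^+(M)$. We multiply it on the left by elements of $G$. By transitivity we may assume that $ge=e$. Then $ge'=e'+u-\frac12(u,u)e$ for some $u\in\Lambda$, so after a translation $g$ also fixes $e'$. Now $g$ acts linearly on $\cH(L)$, so the outer coordinates of $g(0,0,1)$ are nonnegative. By the claim we may assume that $g$ fixes $(0,0,1)$. Then $g(1,0,0)=(1,x,x^2/2)=T_x(1,0,0)$ for some $x\in L$, so we may assume that $g$ fixes $(1,0,0)$ as well.

We are left with an isometry of $L$ that is trivial on $L^\vee/L$. For $L=A_r$, $rA_1$, $D_r$, $E_6$ or $E_7$, every isometry is a product of reflections in vectors of norm 2 and an automorphism of the Dynkin diagram of $L$. The reflections lie in $W$ and act trivially on $L^\vee/L$, while the diagram automorphisms act faithfully on $L^\vee/L$ \cite[Ch.~4]{CS99}. Hence $g\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
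By Koecher's principle, a modular form for $\Gamma_R$ involves no negative powers of $q$ or $\xi$. The Fourier--Jacobi expansion therefore defines an injective homomorphism of graded algebras $M_*(\Gamma_R)\to FM_*$. Conversely, an element of $FM_k$ converges on $\cH(L)$ by Proposition \ref{prop:convergence}. Its sum is invariant under $G$ and $W$, so it lies in $M_k(\Gamma_R)$ by Proposition \ref{prop:group}. Thus $M_*(\Gamma_R)\cong FM_*$, and Proposition \ref{prop:formal} gives the theorem.
\end{proof}

The resulting weights are written out in Table \ref{tab:weights}. Two remarks indicate the scope of the argument.

\begin{remark}
Theorem \ref{th:extension} holds for every irreducible $R\neq E_8$. By the formulas in the proof of Lemma \ref{lem:cover}, the 25 root systems of Theorem \ref{th:main} are exactly those among them whose root lattice has covering radius at most $\sqrt2$.
\end{remark}

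\begin{remark}
Our generators are specified by their leading Fourier--Jacobi coefficients and a recursion. The computations in \cite{WW20} show in addition that for $C_8$, $E_6$ and $E_7$ certain explicit additive lifts are generators. That refinement is not part of Theorem \ref{th:main}, and we do not reprove it.
\end{remark}

\begin{table}[ht]
\caption{Weights of the free generators of $M_*(\Gamma_R)$}\label{tab:weights}
\renewcommand\arraystretch{1.2}
\[
\begin{array}{|l|l|}
\hline
R&\text{Weights}\\ \hline
A_r\ (1\leq r\leq7)&4,6,12;\ 12-s\text{ for }2\leq s\leq r+1\\
B_r\ (2\leq r\leq4)&4,6;\ 12-2s\text{ for }0\leq s\leq r\\
C_r\ (3\leq r\leq8)&4,6,8,10,12;\ 24-2s\text{ for }3\leq s\leq r\\
D_r\ (4\leq r\leq8)&4,6,8,10,12,12-r;\ 24-2s\text{ for }3\leq s\leq r-1\\
G_2&4,6,10,12,18\\
F_4&4,6,10,12,16,18,24\\
E_6&4,6,7,10,12,15,16,18,24\\
E_7&4,6,10,12,14,16,18,22,24,30\\ \hline
\end{array}
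\]
\end{table}

\end{document}
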